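\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=red!60!black,citecolor=green!45!black]{hyperref}

\newmdenv[hidealllines=true,backgroundcolor=gray!15,skipabove=8pt,skipbelow=8pt,
  innertopmargin=8pt,innerbottommargin=8pt]{graybox}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\poly}{poly}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Gap}{\textnormal{\textsc{Gap}}}
\newcommand{\Peel}{\textnormal{\textsc{Peel}}}
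\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\title{Deterministic Approximate Matroid Intersection\\ in Quasi-Polylogarithmic Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\emph{Matroid intersection} asks for a heaviest set that is independent in each of two matroids on the same $n$ elements. A parallel algorithm for this problem sends batches of rank queries to the matroids, and its depth is the number of batches, or \emph{rounds}.

Chakrabarty, Chen and Khanna [FOCS'21] proved that an exact solution needs $\tilde\Omega(n^{1/3})$ rounds. With \textbf{randomization}, a constant-factor approximation takes only polylogarithmically many. For \textbf{deterministic} algorithms, the best bound we know of for any constant factor is $O(\sqrt n)$ rounds, which follows from the auction algorithm of Blikstad and Tu [SOSA'25].

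\textbf{Is polynomial depth unavoidable without random bits?} We show that it is not. We give a deterministic $(1-\eps)$-approximation for weighted matroid intersection that uses $\eps^{-3}(\log n)^{\log\log n+O(1)}$ rounds of $O(n)$ rank queries each. For constant $\eps$, the depth is thus $n^{o(1)}$ and the total number of queries is almost linear. The main ingredient is a short recursive algorithm that finds a \emph{maximal} common independent set in $(\log n)^{\log\log n+O(1)}$ rounds.
\end{abstract}

\section{Introduction}\label{sec:intro}

Bipartite matchings, arborescences, colorful forests and packings of spanning trees are all instances of \emph{matroid intersection} \cite{Edm70}. The input consists of two matroids $M_1,M_2$ on a ground set $V$ of size $n$ and weights $w:V\to\mathbb R_{>0}$. The goal is a set $I\subseteq V$ that is independent in both matroids and maximizes $w(I):=\sum_{e\in I}w(e)$. We write $\OPT$ for the optimal weight and $r$ for the largest size of a common independent set.

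We work in the parallel oracle model of Karp, Upfal and Wigderson \cite{KUW88}. In each \emph{round}, an algorithm asks for the ranks of polynomially many sets, chosen on the basis of the answers from earlier rounds. A basis of a single matroid can be found in one round, by asking for the ranks of all prefixes of $V$. Two matroids are much harder.

\runin{The State of the Art for Parallel Matroid Intersection.}
The unweighted problem can be solved exactly in $O(r)$ rounds by augmenting paths. Blikstad \cite{Bli22} gave the first sublinear bound, and Blikstad and Tu \cite{BT25} improved it to $O(n^{1/3}r^{1/3})$. Polynomial depth is necessary here, since every exact algorithm needs $\tilde\Omega(n^{1/3})$ rounds, even if it is randomized \cite{CCK21}.\footnote{The notation $\tilde O(\cdot)$ and $\tilde\Omega(\cdot)$ suppresses factors polylogarithmic in $n$. Logarithms are to base $2$.}

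Approximate solutions escape this bound. Balkanski, Rubinstein and Singer \cite{BRS19} obtain a constant factor in polylogarithmically many rounds by inserting elements in random order, even for submodular objectives (see also \cite{CQ19}). Quanrud \cite{Qua24} uses random sampling to reduce $(1-\eps)$-approximation to a few instances with $\tilde O(r/\eps)$ elements, and the auction of \cite{BT25} solves unweighted instances of that size in $\poly(\log n,1/\eps)$ rounds.

\runin{Deterministic Algorithms for Matroid Intersection.}
Without sampling, the auction of \cite{BT25} finds a $(1-\eps)$-approximation to the unweighted problem in $O(n/(\eps^2r))$ rounds. This is fast when $r$ is close to $n$, and augmenting paths are fast when $r$ is small. For $r$ near $\sqrt n$, both bounds are of order $\sqrt n$. We know of no better deterministic bound, for any constant approximation ratio. In graphs, the corresponding random choices can be removed using pairwise independence \cite{Lub86}, because conflicts involve only two edges at a time. In a general matroid, a conflict is a circuit, which may be long and is visible only through the oracle.

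\begin{graybox}
\begin{question}\label{q:main}
Can a deterministic algorithm approximate matroid intersection in $n^{o(1)}$ rounds of rank queries?
\end{question}
\end{graybox}

\subsection{Our Results}

The answer to Question~\ref{q:main} is yes, for ratios arbitrarily close to $1$ and for arbitrary weights.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$, a deterministic algorithm finds a common independent set of weight at least $(1-\eps)\OPT$ in
\[
\eps^{-3}\cdot(\log n)^{\log\log n+O(1)}
\]
rounds, making $O(n)$ rank queries in each round.
\end{theorem}

The bound does not depend on $r$ or on the range of the weights, and the total number of queries is $n^{1+o(1)}/\eps^3$. A polynomial dependence on $1/\eps$ cannot be avoided, because taking $\eps=1/(n+1)$ solves the unweighted problem exactly and the lower bound of \cite{CCK21} applies.

Our main technical contribution concerns \emph{maximal} common independent sets. Sequentially, one greedy scan finds such a set. We give a deterministic parallel replacement for this scan.

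\begin{theorem}\label{thm:maximal}
A deterministic algorithm finds an inclusion-wise maximal common independent set of two matroids in $(\log n)^{\log\log n+O(1)}$ rounds, making $O(n)$ rank queries in each round.
\end{theorem}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:maximal} by an auction. We stop short of polylogarithmic depth: whether the exponent $\log\log n$ can be replaced by a constant remains open.

\runin{Our Results for Independence Queries.}
The weaker \emph{independence oracle} only reports whether a set is independent. With this oracle, the auction of \cite{BT25} takes $\tilde O(n/(\eps^2\sqrt r))$ rounds. Together with augmenting paths, this gives $\tilde O(n^{2/3})$ rounds for constant $\eps$. Our algorithms access the matroids only by computing bases and spans. We can therefore match, up to a factor $n^{o(1)}$, the $O(\sqrt n)$ rounds that the algorithm of \cite{KUW88} spends on a single basis.

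\begin{theorem}\label{thm:indep}
For every $\eps\in(0,1)$, a deterministic algorithm finds a common independent set of weight at least $(1-\eps)\OPT$ in $n^{1/2+o(1)}/\eps^{3}$ rounds of independence queries.
\end{theorem}

\subsection{Related Work}\label{sec:related}

In the sequential setting, near-linear query bounds for $(1-\eps)$-approximation are known for both oracles \cite{CLS19,BT25,HK26}. Dudeja and Grilnberger \cite{DG26} give a general reduction from the weighted to the unweighted problem. Randomized parallel algorithms for explicitly represented matroids go back to Narayanan, Saran and Vazirani \cite{NSV94}. For the more general problem of approximate submodular minimization, Chakrabarty, Graur, Jiang and Sidford \cite{CGJS23} give a randomized algorithm with $\tilde O(n^{1/3}/\eps^{2/3})$ rounds.

Several of our techniques have precedents. Solving blocks of the input separately, and then solving an instance made of the block solutions, is the divide-and-conquer scheme of Guha et al.~\cite{GMMO00}. Costa and Farokhnejad \cite{CF25} made this scheme less lossy for $k$-median by restricting only the candidate solutions and retaining the entire input to evaluate them. We also use the block solutions only as candidates and measure progress on the entire input. A square-root recursion with few iterations per level appears in Clarkson's randomized linear programming algorithm \cite{Cla95}.

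Our auction follows that of Assadi, Liu and Tarjan \cite{ALT21}, which is driven by maximal matchings. Huang and Kobayashi \cite{HK26} extended their auction to matroids (see also \cite{Ter26}), and multiplicative price updates for weighted matching appear in \cite{ZH23}. We claim little novelty for this part. We prove it in full because we need a weighted version that accepts an arbitrary maximal common independent set.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} explains the ideas informally. Theorem~\ref{thm:maximal} is proved in Sections~\ref{sec:gap} and~\ref{sec:maximal}, and Theorem~\ref{thm:main} in Section~\ref{sec:auction}. Section~\ref{sec:ext} treats independence queries and matroid union.

\section{Preliminaries}\label{sec:prelim}

We assume $n\ge4$ and let $\ell:=\lceil\log n\rceil$. For a matroid $N$ on a set $U$, we denote the rank function by $r_N$ and the span by $\cl_N$, and we let $\rk(N):=r_N(U)$. The restriction of $N$ to $A$ is $N|A$. It is convenient to let contraction \emph{keep the ground set}. Thus $N/C$ is the matroid on $U$ with
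\[
r_{N/C}(X):=r_N(X\cup C)-r_N(C),
\]
and its loops are the elements of $\cl_N(C)$. Besides the submodularity of $r_N$, we use two standard facts.
\begin{enumerate}[label=(F\arabic*),nosep,topsep=4pt]
\item\label{f:mono} If $C\subseteq C'$ and $X$ is independent in $N/C'$, then $X$ is independent in $N/C$.
\item\label{f:chain} If $X$ is independent in $N/C$ and $Y$ is independent in $N/(C\cup X)$, then $X\cap Y=\varnothing$ and $X\cup Y$ is independent in $N/C$.
\end{enumerate}

\runin{Covers.}
Let $N_1,N_2$ be matroids on $U$. A \emph{cover} is a pair $(\Phi_1,\Phi_2)$ with $\Phi_1\cup\Phi_2=U$, and its \emph{value} is $r_{N_1}(\Phi_1)+r_{N_2}(\Phi_2)$. A common independent set $I$ has at most $r_{N_i}(\Phi_i)$ elements in $\Phi_i$, so $|I|$ is at most the value of any cover. The set $I$ is maximal if and only if $\cl_{N_1}(I)\cup\cl_{N_2}(I)=U$.

\runin{The Contraction Lemma.}
For a partition $\cP$ of $U$, whose members we call \emph{blocks}, let
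\[
N[\cP]:=\bigoplus_{A\in\cP}N|A .
\]
A set is independent in $N[\cP]$ if its intersection with each block is independent in $N$. We have $\rk(N[\cP])=\sum_{A\in\cP}r_N(A)\ge\rk(N)$. A set that is independent in $N[\cP]$ may have very small rank in $N$. Nevertheless, contracting it in $N$ lowers the total rank of the blocks by its full size.

\begin{lemma}\label{lem:contract}
If $\Phi$ is independent in $N[\cP]$, then $\rk\big((N/\Phi)[\cP]\big)\le\rk(N[\cP])-|\Phi|$.
\end{lemma}

\begin{proof}
For each block $A$, submodularity gives
\[
r_N(A)-r_{N/\Phi}(A)=r_N(A)+r_N(\Phi)-r_N(A\cup\Phi)\ge r_N(A\cap\Phi)=|A\cap\Phi| .
\]
Now sum over all blocks.
\end{proof}

\runin{Minor Sums and Steps.}
Let $M$ be a matroid on $V$. A matroid $N$ on $U\subseteq V$ is a \emph{minor sum} of $M$ if it is given in the form
\[
N=\bigoplus_{A}(M/C_A)|A,
\]
where $A$ ranges over a partition of $U$ and each $C_A$ is a subset of $V$. Minor sums of $M$ are closed under the three operations that we need. To restrict $N$ to a set, intersect each $A$ with that set. To contract a set $C$, add $C\cap A$ to each $C_A$. To form $N[\cP]$, divide each $A$ according to $\cP$ and let all of its pieces inherit $C_A$.

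A \emph{step} is the computation of a basis of $X$, or of the span of $X$, for a given set $X$ in a given minor sum of $M_1$ or $M_2$. Our algorithms access the matroids only through steps.

\begin{lemma}\label{lem:step}
A step can be carried out with one round of at most $2n$ rank queries.
\end{lemma}

\begin{proof}
We treat all parts $A$ at once. For a basis, list $X\cap A$ as $e_1,\dots,e_s$, query $C_A\cup\{e_1,\dots,e_j\}$ for $j=0,\dots,s$, and keep the elements at which the rank increases. For the span, query $C_A\cup(X\cap A)$ and $C_A\cup(X\cap A)\cup\{e\}$ for every $e\in A$.
\end{proof}

\section{Technical Overview}\label{sec:overview}

Most of the work goes into the following problem, where $k>0$ is a real number.

\begin{graybox}
\textbf{The gap problem with target $k$.} Given matroids $N_1,N_2$ on $U$, return either a common independent set of size at least $k$ or a cover of value at most $3k$.
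\end{graybox}

We measure the difficulty of an instance by the ratio $D:=|U|/k$. There is a simple algorithm that takes $O(D)$ steps. It finds a basis $B$ of $N_1$ and adds an $N_2$-basis of $B$ to the solution. All of $B$ is then spanned in $N_2$ and can be discarded. We will reduce an instance of ratio $D$ to $O(\log n)$ instances of ratio $\tilde O(\sqrt D)$. After $\log\log n$ levels of this recursion, the simple algorithm is fast.

\subsection{The Barrier to Deterministic Sparsification}

Let $m:=\sqrt{|U|k}$. Suppose we pick a set $R$ of $m$ \emph{candidates} and solve the gap problem on $R$ with a target slightly below $k$. This instance has ratio about $\sqrt D$. If we get a large common independent set, we have made progress. Otherwise we get a cheap cover $(\Phi_1,\Phi_2)$ of $R$.

If $R$ is a random sample, the spans of $\Phi_1$ and $\Phi_2$ contain most of $U$, which is also progress. If $R$ is chosen deterministically, these spans may contain nothing outside $R$. We could then need about $\sqrt D$ attempts.

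\begin{graybox}
\begin{question}\label{q:cand}
How can we choose $R$ so that a cheap cover of $R$ is useful, even if it spans no other element?
\end{question}
\end{graybox}

\subsection{Idea I: Candidates That Are Independent Within Blocks}

We keep one partition $\cP_i$ of $U$ for each matroid, and we choose $R$ to be a common independent set of $N_1[\cP_1]$ and $N_2[\cP_2]$. Finding $m$ such elements is again a gap problem, of ratio $|U|/m=\sqrt D$.

We measure progress by the total rank of all blocks, $\Gamma:=\rk(N_1[\cP_1])+\rk(N_2[\cP_2])$. Given a cheap cover of $R$, we contract $\Phi_i$ in $N_i$. This adds very little to the value of the cover that we may eventually return. Yet, by Lemma~\ref{lem:contract}, it lowers $\Gamma$ by at least $m$. So the cover need not span any element outside $R$ to count as progress.

\subsection{Idea II: Letting Covers Choose the Blocks}

The search for $R$ can fail. In that case it returns a cover $(\Psi_1,\Psi_2)$ of value $O(m)$ for the two direct sums. This cover is too expensive to contract, but it shows where the blocks can be refined cheaply. From each block $A\in\cP_i$ we remove $A\cap\Psi_i$ and cut it into two halves, which become new blocks. This raises $\Gamma$ by only $O(m)$.

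Every remaining element lies in $\Psi_1$ or $\Psi_2$, so one of its two blocks is halved. Hence there are $O(\log n)$ failures. Together they raise $\Gamma$ by $O(m\log n)$, which pays for only $O(\log n)$ contractions. We give the calls on $R$ a target of $\Theta(k/\log n)$, so that all contracted covers together cost less than $k$. As a result, the constant $3$ is the same at every level of the recursion.

\subsection{From Maximal to Near-Optimal Solutions}

Solving the gap problem for geometrically decreasing targets yields a maximal common independent set. To get a $(1-\eps)$-approximation, we run an auction in which every element has a bid that only increases. In each iteration, we find a maximal common independent set of two minor sums that encode the current bids. Maximality guarantees that, unless the solution is already near-optimal, a potential function drops substantially.

\section{A Deterministic Algorithm for the Gap Problem}\label{sec:gap}

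The goal of this section is the following theorem.

\begin{theorem}\label{thm:gap}
Let $N_1,N_2$ be minor sums of $M_1,M_2$ on a common ground set $U$, and let $k>0$. The gap problem with target $k$ can be solved deterministically in $(\log n)^{\log\log n+O(1)}$ steps.
\end{theorem}

\subsection{The Peeling Algorithm}

The base case of our recursion is the algorithm $\Peel$. It starts with $I\leftarrow\varnothing$.

\begin{graybox}
While $|I|<k$, let $X:=U\setminus(\cl_{N_1}(I)\cup\cl_{N_2}(I))$, and let $B$ be a basis of $X$ in $N_1/I$.
\begin{itemize}[nosep,topsep=4pt]
\item If $|B|<k$, return the cover $(\cl_{N_1}(I)\cup X,\ \cl_{N_2}(I))$.
\item Otherwise, find a basis $J$ of $B$ in $N_2/I$ and set $I\leftarrow I\cup J$.
\end{itemize}
When $|I|\ge k$, return $I$.
\end{graybox}

\begin{lemma}\label{lem:peel}
$\Peel$ solves the gap problem in $O(1+\min\{k,|U|/k\})$ steps.
\end{lemma}

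\begin{proof}
By \ref{f:chain}, $I$ is always a common independent set. A returned cover has value $(|I|+|B|)+|I|<3k$. Consider an iteration with $|B|\ge k$. The set $B$ is nonempty and contains no loop of $N_2/I$, so $I$ gains at least one element. Afterwards $B\subseteq\cl_{N_2}(I)$, so $X$ loses at least $k$ elements. Hence there are at most $\min\{\lceil k\rceil,|U|/k\}$ such iterations.
\end{proof}

\subsection{Our Algorithm}

We now define $\Gap(N_1,N_2,k)$. Let $\lambda:=1200\ell^2$, where $\ell=\lceil\log n\rceil$ is the same in all recursive calls. If $k\le1$ or $|U|\le2\lambda^2k$, we run $\Peel$. Otherwise we set
\[
m:=\big\lceil\sqrt{|U|k}\,\big\rceil\qquad\text{and}\qquad\kappa:=\frac{k}{66\ell}.
\]
Note that $k\le m\le2\sqrt{|U|k}$.

The algorithm maintains a solution $I$, contracted sets $C_1,C_2\subseteq U$, and partitions $\cP_1,\cP_2$ of $U$. Initially $I=C_1=C_2=\varnothing$ and $\cP_1=\cP_2=\{U\}$. In terms of the current state, let
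\[
N_i':=N_i/C_i,\qquad L_i:=N_i'[\cP_i],\qquad X:=U\setminus\big(\cl_{N_1}(C_1)\cup\cl_{N_2}(C_2)\big).
\]
The elements of $X$ are called \emph{alive}. As long as $|I|<k$ and $X\ne\varnothing$, the algorithm performs an \emph{iteration}, which has two phases.

\runin{Phase I:} This phase either selects a set $R\subseteq X$ of candidates or refines the partitions.

\begin{graybox}
If $|X|\le9\ell m$, let $R:=X$. Otherwise, call $\Gap(L_1|X,\,L_2|X,\,m)$.
\begin{itemize}[nosep,topsep=4pt]
\item If the call returns a common independent set, let $R$ consist of any $m$ of its elements.
\item \textbf{Split.} If the call returns a cover $(\Psi_1,\Psi_2)$, do the following for $i=1,2$ and each $A\in\cP_i$. Divide $A\cap\Psi_i$ into sets $A',A''$ whose sizes differ by at most $1$, and replace $A$ by the nonempty sets among $A'$, $A''$ and $A\setminus\Psi_i$. The iteration then ends without Phase~II.
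\end{itemize}
\end{graybox}

\runin{Phase II:} This phase solves the problem on the candidates, ignoring the partitions.

\begin{graybox}
Call $\Gap(N_1'|R,\,N_2'|R,\,\kappa)$.
\begin{itemize}[nosep,topsep=4pt]
\item \textbf{Grow.} If the call returns a common independent set $J$, add $J$ to $I$, $C_1$ and $C_2$.
\item \textbf{Contract.} If the call returns a cover $(\Phi_1,\Phi_2)$, add $\Phi_1$ to $C_1$ and $\Phi_2$ to $C_2$.
\end{itemize}
\end{graybox}

\runin{Output:} If $|I|\ge k$, return $I$. Otherwise $X=\varnothing$, and we return $(\cl_{N_1}(C_1),\cl_{N_2}(C_2))$.

\subsection{Analysis}

All matroids passed to recursive calls are minor sums of $M_1$ and $M_2$. We first check that the recursion is shallow.

\begin{claim}\label{cl:depth}
The recursion has depth at most $\lceil\log\log n\rceil$.
\end{claim}

\begin{proof}
For a call with ground set $U$ and target $k$, let $\rho:=|U|/(\lambda^2k)$. The calls that it makes in Phases~I and~II satisfy
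\[
\frac{|X|}{m}\le\sqrt{|U|/k}\qquad\text{and}\qquad
\frac{|R|}{\kappa}\le\frac{9\ell m\cdot66\ell}{k}\le1188\ell^2\sqrt{|U|/k}.
\]
Both quantities are at most $\lambda\sqrt{|U|/k}=\lambda^2\sqrt\rho$, so these calls have parameter at most $\sqrt\rho$. If the initial call recurses at all, then $k>1$ and hence $\rho\le n$. After $\lceil\log\log n\rceil$ square roots we have $\rho\le2$, and $\Peel$ is used.
\end{proof}

By induction on the depth, we may now fix one call and assume that its recursive calls return correct answers. Each iteration performs exactly one of the operations Split, Grow and Contract. The sets $C_i$ only grow, so $X$ only shrinks.

\subsubsection*{Number of Iterations}

\begin{claim}\label{cl:splits}
There are at most $2\ell+1\le3\ell$ Split operations.
\end{claim}

\begin{proof}
For $e\in U$, let $A_i(e)$ be the block of $\cP_i$ that contains $e$, and define
\[
h(e):=\lceil\log|A_1(e)|\rceil+\lceil\log|A_2(e)|\rceil\in\{0,\dots,2\ell\}.
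\]
This value never increases. Call an alive element \emph{stuck} in a Split if that operation does not decrease $h(e)$.

Every alive element $e$ lies in $\Psi_i$ for some $i$. If $a:=|A_i(e)|\ge2$, then its new block has size at most $\lceil a/2\rceil$, and $\lceil\log\lceil a/2\rceil\rceil\le\lceil\log a\rceil-1$. So if $e$ is stuck, then $A_i(e)=\{e\}$. As $e$ is not a loop of $N_i'$, this block contributes $1$ to $r_{L_i}(\Psi_i)$. The cover has value at most $3m$, so at most $3m$ elements are stuck in each Split.

An element that is alive after $2\ell+1$ Splits was alive in all of them, and it was stuck in at least one. At that point, therefore, $|X|\le3m(2\ell+1)\le9\ell m$. From then on Phase~I makes no recursive call, and no further Split occurs.
\end{proof}

We call a Contract operation \emph{regular} if its set $R$ came from the recursive call of Phase~I. Any other Contract has $R=X$. It leaves no element alive, so it ends the loop. We track the two quantities
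\[
\Gamma:=\rk(L_1)+\rk(L_2)\qquad\text{and}\qquad Z:=r_{N_1}(C_1)+r_{N_2}(C_2).
\]
Initially $Z=0$ and $\Gamma=\Gamma_0:=\rk(N_1)+\rk(N_2)$. Since $\rk(L_i)\ge\rk(N_i')=\rk(N_i)-r_{N_i}(C_i)$, we always have
\begin{equation}\label{eq:gamma-lower}
\Gamma\ge\Gamma_0-Z.
\end{equation}
A Grow increases $Z$ by $2|J|$. A Contract increases $Z$ by the value of its cover, which is at most $3\kappa$. Hence, after $t$ Contract operations,
\begin{equation}\label{eq:Z}
Z\le2|I|+3\kappa t.
\end{equation}

\begin{claim}\label{cl:gamma}
A Split increases $\Gamma$ by at most $6m$, and no other operation increases $\Gamma$. A regular Contract decreases $\Gamma$ by at least $m$.
\end{claim}

\begin{proof}
When a block $A\in\cP_i$ is split, we have $r_{N_i'}(A\setminus\Psi_i)\le r_{N_i'}(A)$, and each of $A',A''$ has rank at most $r_{N_i'}(A\cap\Psi_i)$. So $\Gamma$ increases by at most
\[
2\sum_{i=1}^2\sum_{A\in\cP_i}r_{N_i'}(A\cap\Psi_i)=2\big(r_{L_1}(\Psi_1)+r_{L_2}(\Psi_2)\big)\le6m.
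\]
The other operations keep the blocks and only contract elements, which cannot increase the rank of a block.

In a regular Contract, $R$ is independent in $L_i=N_i'[\cP_i]$, and so is its subset $\Phi_i$. The operation replaces $N_i'$ by $N_i'/\Phi_i$. By Lemma~\ref{lem:contract}, $\Gamma$ decreases by at least $|\Phi_1|+|\Phi_2|\ge|R|=m$.
\end{proof}

\begin{claim}\label{cl:contracts}
There are at most $21\ell$ Contract operations.
\end{claim}

\begin{proof}
Consider the moment just after the $t$-th regular Contract. No other kind of Contract has occurred yet, and $|I|<k$. By Claims~\ref{cl:splits} and~\ref{cl:gamma}, we have $\Gamma\le\Gamma_0+18\ell m-tm$. Combining this with \eqref{eq:gamma-lower} and \eqref{eq:Z} gives
\[
tm\le18\ell m+2k+3\kappa t\le20\ell m+\frac{tm}{22},
\]
where we used $k\le m$ and $3\kappa\le m/22$. Thus $t\le\frac{440}{21}\ell<21\ell$. At most one Contract is not regular, so the total is at most $21\ell$.
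\end{proof}

Each Grow adds at least $\kappa$ new elements to $I$, and the loop ends once $|I|\ge k=66\ell\kappa$. So there are at most $66\ell$ Grow operations, and at most $3\ell+21\ell+66\ell=90\ell$ iterations in total.

\subsubsection*{Correctness}

We always have $I\subseteq C_1\cap C_2$, and each set $J$ added to $I$ is independent in $N_1/C_1$ and $N_2/C_2$. By \ref{f:mono} and \ref{f:chain}, $I$ remains a common independent set. So the output is correct if $|I|\ge k$.

Otherwise $X=\varnothing$, so the returned pair is a cover. Its value is $Z$. By \eqref{eq:Z} and Claim~\ref{cl:contracts},
\[
Z\le2k+63\ell\kappa\le3k.
\]

\subsubsection*{Number of Steps}

Whenever we run $\Peel$, it takes $O(\lambda^2)=O(\ell^4)$ steps by Lemma~\ref{lem:peel}. Any other call makes at most $180\ell$ recursive calls, and it spends $O(\ell)$ further steps on recomputing $X$. By Claim~\ref{cl:depth}, the total number of steps is
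\[
(180\ell)^{\lceil\log\log n\rceil}\cdot O(\ell^4)=(\log n)^{\log\log n+O(1)}.
\]
This proves Theorem~\ref{thm:gap}.\qed

\section{Our Algorithm for Maximal Common Independent Sets}\label{sec:maximal}

We prove Theorem~\ref{thm:maximal} in the following form, which the auction needs. It implies Theorem~\ref{thm:maximal} by Lemma~\ref{lem:step}.

\begin{theorem}\label{thm:maximal-steps}
Let $N_1,N_2$ be minor sums of $M_1,M_2$ on a common ground set. A maximal common independent set of $N_1$ and $N_2$ can be found deterministically in $(\log n)^{\log\log n+O(1)}$ steps.
\end{theorem}

\begin{proof}
Start with $I\leftarrow\varnothing$, and run one \emph{stage} for each $k=2^\ell,2^{\ell-1},\dots,1,\frac12,\frac14$. In stage $k$, repeatedly call $\Gap(N_1/I,N_2/I,k)$ and add the returned set to $I$, until a call returns a cover. By \ref{f:chain}, $I$ is always a common independent set.

Let $I_0$ be the solution at the start of stage $k$. Every common independent set of $N_1/I_0$ and $N_2/I_0$ has size at most $6k$. In the first stage this holds because $k\ge n$. In later stages it follows from the cover that ended the previous stage. By \ref{f:chain}, the sets added during stage $k$ are disjoint, and their union is such a common independent set. Each of them has size at least $k$, so the stage makes at most $7$ calls. In total there are $O(\ell)$ calls, and Theorem~\ref{thm:gap} bounds the cost of each.

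The last stage ends with a cover of value at most $3/4$. So $N_1/I$ and $N_2/I$ have no nonempty common independent set, which means that $I$ is maximal.
\end{proof}

\section{Our Deterministic Approximation Algorithm}\label{sec:auction}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:maximal-steps}, Lemma~\ref{lem:step} and the next theorem, applied with $\eps/4$ in place of $\eps$.

\begin{theorem}\label{thm:auction}
Let $0<\eps\le1/4$. A common independent set of weight at least $(1-4\eps)\OPT$ can be found deterministically in $O(\eps^{-2}\log n+\eps^{-3})$ iterations. Each iteration consists of $O(1)$ steps and one computation of a maximal common independent set of two minor sums.
\end{theorem}

\subsection{Our Algorithm}

We write $r_i$ and $\cl_i$ for the rank and span in $M_i$. We first delete all elements that are loops in either matroid, so that $w(e)\le\OPT$ for all $e$. Define
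\[
\cG:=\{(1+\eps)^j: j\in\mathbb Z\},\qquad\cH:=\{(1+\eps^2)^j: j\in\mathbb Z\},\qquad\eta:=\frac{\eps^2}{1+\eps^2}.
\]

\runin{Bids and Utilities.}
Each element $e$ has a \emph{bid} $b(e)\in\cG$, which is initially the smallest member of $\cG$ that is at least $\eps w(e)$. To \emph{raise} a bid is to multiply it by $1+\eps$. The \emph{utility} $u(e)$ is $0$ if $b(e)\ge w(e)$. Otherwise it is the largest member of $\cH$ that is at most $w(e)-b(e)$. Let $V_{\ge\tau}:=\{e:u(e)\ge\tau\}$, and define $V_{>\tau}$ and $V_{=\tau}$ in the same way.

The algorithm maintains a set $I$, which is initially empty. Each $e\in I$ carries a \emph{price} $p(e)$ and a \emph{recorded utility} $\bar u(e)$. These are the values of $b(e)$ and $u(e)$ at the time when $e$ last entered $I$. For a set $Y$ of priced elements, let $Y^{\ge t}:=\{e\in Y:p(e)\ge t\}$.

\runin{An Iteration.}
We form two minor sums on the ground set $V_{>0}$:
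\[
N_1:=\bigoplus_{c\in\cH}\big(M_1/(I\cup V_{>c})\big)\big|V_{=c},\qquad
N_2:=\bigoplus_{g\in\cG}\big(M_2/I^{\ge g}\big)\big|\{e\in V_{>0}:b(e)=g\}.
\]
Only finitely many summands are nonempty.

\begin{graybox}
\begin{enumerate}[nosep]
\item Find a maximal common independent set $J$ of $N_1$ and $N_2$. For each $e\in J$, set $p(e)\leftarrow b(e)$ and $\bar u(e)\leftarrow u(e)$.
\item Replace $I$ by a greedy $M_2$-basis of $I\cup J$, taken in order of decreasing price.
\item Raise the bid of every element of $\cl_{N_2}(J)$.
\end{enumerate}
\end{graybox}

The elements of $I\cap V_{>0}$ are loops of $N_1$, so $J$ is disjoint from $I$. Line~2 is a single step: we take a basis of the minor sum that restricts $M_2$ to each price class of $I\cup J$ after contracting the classes of higher price.

\runin{Output:} We run $\lceil\eta^{-1}\ln n\rceil+\lceil4/(\eta\eps)\rceil$ iterations and return the heaviest set $I$ seen.

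\subsection{Analysis}

When we discuss one iteration, primes mark the values at its end, and all other values are those at its start. Let $J_c:=\{e\in J:u(e)=c\}$ and $J^g:=\{e\in J:b(e)=g\}$. Line~2 guarantees that
\begin{equation}\label{eq:greedy}
(I')^{\ge t}\text{ is an $M_2$-basis of }(I\cup J)^{\ge t}\qquad\text{for every }t>0.
\end{equation}
The definition of the utility gives, for every element $e$,
\begin{equation}\label{eq:split}
w(e)\le b(e)+(1+\eps^2)u(e).
\end{equation}
Moreover, raising the bid of an element $e\in V_{>0}$ strictly decreases its utility. Indeed, the bid increases by $\eps b(e)\ge\eps^2w(e)$, and so
\[
w(e)-b'(e)\le(1-\eps^2)\big(w(e)-b(e)\big)\le(1-\eps^4)u(e)<u(e).
\]

\begin{claim}\label{cl:inv}
The following hold at the start of every iteration.
\begin{enumerate}[label=\textnormal{(\alph*)},nosep,topsep=4pt]
\item\label{i:a} $I$ is a common independent set, and $p(e)+\bar u(e)\le w(e)$ for all $e\in I$.
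\item\label{i:b} If the bid of $e$ has ever been raised, then $e\in\cl_2\big(I^{\ge b(e)/(1+\eps)}\big)$.
\item\label{i:c} For every $\tau>0$, the set $I_{<\tau}:=\{e\in I:\bar u(e)<\tau\}$ is independent in $M_1/V_{\ge\tau}$.
\end{enumerate}
\end{claim}

\begin{proof}
All three statements hold initially. Consider one iteration, and fix $\tau>0$. For $c<\tau$, the set $J_c$ is independent in $M_1/(I\cup V_{>c})$. The contracted set $I\cup V_{>c}$ contains $I\cup V_{\ge\tau}$ and all $J_{c'}$ with $c'>c$. Applying \ref{f:mono} and \ref{f:chain} in decreasing order of $c$, we get that
\begin{equation}\label{eq:J}
\textstyle\bigcup_{c<\tau}J_c\text{ is independent in }M_1/(I\cup V_{\ge\tau}).
\end{equation}

For large $\tau$, \eqref{eq:J} shows that $I\cup J$ is independent in $M_1$. Its subset $I'$ is also independent in $M_2$. Each $e\in J$ has positive utility, so $b(e)+u(e)\le w(e)$. This proves \ref{i:a}.

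By \eqref{eq:greedy}, the span $\cl_2(I^{\ge t})$ never shrinks, for any fixed $t$. So \ref{i:b} is preserved for bids that do not change. If $e$ has bid $g$ and this bid is raised, then $e\in\cl_2(I^{\ge g}\cup J^g)\subseteq\cl_2((I')^{\ge g})$. As $g=b'(e)/(1+\eps)$, this proves \ref{i:b}.

Finally, \ref{i:c} and \eqref{eq:J} imply, by \ref{f:mono} and \ref{f:chain}, that $I_{<\tau}\cup\bigcup_{c<\tau}J_c$ is independent in $M_1/V_{\ge\tau}$. This set contains $I'_{<\tau}$, and $V'_{\ge\tau}\subseteq V_{\ge\tau}$. So \ref{i:c} is preserved by \ref{f:mono}.
\end{proof}

\subsubsection*{Approximation Ratio}

We define
\[
\Pi:=\int_0^\infty r_1(V_{\ge\tau})\,d\tau\qquad\text{and}\qquad\Delta:=\int_0^\infty r_{M_1/I}(V_{\ge\tau})\,d\tau.
\]
Thus $\Pi$ is the largest total utility of an independent set of $M_1$, and $\Delta$ is the same quantity for $M_1/I$.

\begin{lemma}\label{lem:apx}
We have $\Pi\le\Delta+\bar u(I)$. If $\Delta\le\eps\OPT$, then $w(I)\ge(1-4\eps)\OPT$.
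\end{lemma}

\begin{proof}
By Claim~\ref{cl:inv}\ref{i:c},
\[
r_1(V_{\ge\tau})=r_1(V_{\ge\tau}\cup I_{<\tau})-|I_{<\tau}|\le r_1(V_{\ge\tau}\cup I)-|I_{<\tau}|=r_{M_1/I}(V_{\ge\tau})+|I\setminus I_{<\tau}|.
\]
Integrating over $\tau$ gives the first statement.

Let $O$ be an optimal solution. Since $O$ is independent in $M_1$, we have $u(O)\le\Pi$. Let $O_1$ be the set of elements of $O$ whose bid has been raised. Every $e\in O\setminus O_1$ has $b(e)\le(1+\eps)\eps w(e)\le2\eps w(e)$. For each $t>0$, the elements $e\in O_1$ with $b(e)/(1+\eps)\ge t$ lie in $\cl_2(I^{\ge t})$ by Claim~\ref{cl:inv}\ref{i:b}. They are independent in $M_2$, so there are at most $|I^{\ge t}|$ of them. Integrating over $t$ gives $b(O_1)\le(1+\eps)p(I)$. Now \eqref{eq:split} and Claim~\ref{cl:inv}\ref{i:a} yield
\[
\OPT\le2\eps\OPT+(1+\eps)p(I)+(1+\eps^2)\big(\Delta+\bar u(I)\big)\le2\eps\OPT+(1+\eps)\big(w(I)+\Delta\big).
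\]
Hence $w(I)\ge(1-3\eps)\OPT-\Delta$, and the second statement follows.
\end{proof}

\subsubsection*{Number of Iterations}

We use the potential $\Theta:=\Pi+2(\OPT-p(I))$. It is nonnegative because $p(I)\le w(I)\le\OPT$.

\begin{lemma}\label{lem:progress}
Each iteration decreases $\Theta$ by at least $\eta\Delta$.
\end{lemma}

\begin{proof}
We first show that the total price increases. Let $g\in\cG$ and $t\in(g/(1+\eps),g]$. Then $I^{\ge t}=I^{\ge g}$, and $J^g$ is independent in $M_2/I^{\ge g}$. So \eqref{eq:greedy} gives $|(I')^{\ge t}|\ge|I^{\ge t}|+|J^g|$. Integrating over $t$ and using $b(e)\ge\eps w(e)$, we get
\begin{equation}\label{eq:price}
p'(I')-p(I)\ge\frac{\eps}{1+\eps}\,b(J)\ge\frac{\eps^2}{1+\eps}\,w(J)\ge\frac\eta2\,w(J).
\end{equation}

We now turn to $\Pi$. For $c\in\cH$, let $\delta_c:=r_1(I\cup V_{\ge c})-r_1(I\cup V_{>c})$. Then $\Delta=\sum_c c\,\delta_c$. We claim that
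\begin{equation}\label{eq:span}
V'_{\ge c}\subseteq\cl_1(I\cup V_{>c}\cup J_c).
\end{equation}
Let $e\in V'_{\ge c}\setminus V_{>c}$. Its utility was $c$ and did not decrease, so its bid was not raised. Thus $e\notin\cl_{N_2}(J)$. Since $J$ is maximal, we have $e\in\cl_{N_1}(J)$, which proves \eqref{eq:span}.

By submodularity, the inclusion $V'_{\ge c}\subseteq V_{\ge c}$ and \eqref{eq:span},
\[
r_1(V_{\ge c})-r_1(V'_{\ge c})\ge r_1(I\cup V_{\ge c})-r_1(I\cup V'_{\ge c})\ge\delta_c-|J_c|.
\]
The sets $V_{\ge\tau}$ and $V'_{\ge\tau}$ are constant for $\tau\in(c/(1+\eps^2),c]$, and this interval has length $\eta c$. Therefore
\[
\Pi-\Pi'\ge\sum_{c\in\cH}\eta c\,(\delta_c-|J_c|)=\eta\big(\Delta-u(J)\big)\ge\eta\big(\Delta-w(J)\big).
\]
Adding twice \eqref{eq:price} completes the proof.
\end{proof}

By Lemma~\ref{lem:apx}, we have $\Theta\le\Delta+3\OPT$. So Lemma~\ref{lem:progress} gives
\[
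\Theta'-3\OPT\le(1-\eta)(\Theta-3\OPT).
\]
Initially $\Theta\le(n+2)\OPT$. After $\lceil\eta^{-1}\ln n\rceil$ iterations, we therefore have $\Theta\le4\OPT$. If each of the next $\lceil4/(\eta\eps)\rceil$ iterations started with $\Delta>\eps\OPT$, then $\Theta$ would become negative. So some iteration starts with $\Delta\le\eps\OPT$, and at that moment $w(I)\ge(1-4\eps)\OPT$ by Lemma~\ref{lem:apx}. Since $\eta\ge\eps^2/2$, this proves Theorem~\ref{thm:auction}.\qed

\section{Our Results for Independence Queries and Matroid Union}\label{sec:ext}

\subsection{Independence Queries (Proof of Theorem~\ref{thm:indep})}

We use the following result.

\begin{theorem}[\cite{KUW88}]\label{thm:kuw}
A basis of a matroid with at most $n$ elements can be found deterministically in $O(\sqrt n)$ rounds of polynomially many independence queries.
\end{theorem}

Consider a step for a set $X$ in a minor sum $\bigoplus_A(M/C_A)|A$. We handle all parts $A$ in parallel. First, Theorem~\ref{thm:kuw} gives a basis $B_A$ of $C_A$ in $M$. A set $Y$ is independent in $M/C_A$ if and only if $Y\cap B_A=\varnothing$ and $Y\cup B_A$ is independent in $M$. So we now have an independence oracle for $M/C_A$, and a second application of Theorem~\ref{thm:kuw} gives a basis $Y_A$ of $X\cap A$ in this matroid. An element $e\in A\setminus Y_A$ lies in the span of $X$ if and only if $Y_A\cup\{e\}$ is dependent in $M/C_A$, which one more round decides.

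A step therefore costs $O(\sqrt n)$ rounds. By Theorems~\ref{thm:maximal-steps} and~\ref{thm:auction}, our algorithm performs $n^{o(1)}/\eps^3$ steps. Theorem~\ref{thm:indep} follows.\qed

\subsection{Matroid Union}

\begin{corollary}
Let $M$ be a matroid on $n$ weighted elements, let $q\le n$, and let $\eps\in(0,1)$. A deterministic algorithm finds $q$ disjoint independent sets whose total weight is at least $1-\eps$ times the maximum possible, in $\eps^{-3}(\log n)^{\log\log n+O(1)}$ rounds of rank queries.
\end{corollary}

\begin{proof}
We use the standard reduction. On the ground set $V\times\{1,\dots,q\}$, let $M_1$ be the direct sum of $q$ copies of $M$. Let $M_2$ be the partition matroid that allows one copy of each element, and give each copy the weight of its original. The common independent sets correspond exactly to the $q$-tuples of disjoint independent sets of $M$. A rank query to $M_1$ amounts to $q$ parallel queries to $M$. The new ground set has at most $n^2$ elements, so Theorem~\ref{thm:main} gives the stated bound.
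\end{proof}

\end{document}
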